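\documentclass[12pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,fullpage,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Gr}{\mathtt{Gr}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Ann}{Ann}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bl}{{\bar\lambda}}
\newcommand{\bmu}{{\bar\mu}}
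\newcommand{\scrG}{\mathscr{G}}
\newcommand{\scrT}{\mathscr{T}}

\begin{document}
\title{Twisted affine Schubert varieties and cohomology of real quiver varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove an analogue of Hikita's conjecture for the twisted affine Grassmannians of types $A_n^{(2)}$, $D_n^{(2)}$ and $E_6^{(2)}$ which carry a level one line bundle. Every local ring of the torus fixed point subscheme of a spherical Schubert variety is the cohomology ring of a real form of a Nakajima quiver variety. The fixed point subscheme of the global Schubert variety is given by equivariant cohomology. It follows that Kirwan surjectivity holds for these real forms, and that their Betti numbers are the graded weight multiplicities of twisted affine Demazure modules. Their middle homology gives the weight spaces of the irreducible representations of types $B$, $C$ and $F_4$.
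\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $G$ be a simply-laced simple group of adjoint type over $\C$, with maximal torus $T$. The $T$-fixed point subscheme of an affine Schubert variety $\overline{\Gr}{}_G^\lambda$ is finite and usually not reduced. It has two descriptions. Zhu \cite{Zh1} found that its ring of functions is dual to a level one affine Demazure module. Hikita's conjecture \cite{Hi} identifies the ring structure: the local rings are the cohomology rings of Nakajima quiver varieties. Kamnitzer, Tingley, Webster, Weekes and Yacobi \cite{KTWWY} used the first description to prove the second.

Now let $\sigma$ be an outer automorphism of $G$, and let $\Gr_\scrG$ be the associated twisted affine Grassmannian. Besson and Hong \cite{BH} extended the first description to the Schubert varieties $\overline{\Gr}{}_\scrG^{\bl}$, and used it to find their smooth loci. Their theorem gives the length of the component $Z^{\bl}_{\bmu}$ of the $T^\sigma$-fixed point subscheme at each fixed point $e_{\bmu}$. In this paper we find the twisted version of the second description.

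The spaces which appear are real manifolds. Assume that $\sigma$ acts on the Dynkin diagram as an involution. For a dominant coweight $\lambda$ and a coweight $\mu\le\lambda$, consider the Nakajima quiver variety of highest weight $\lambda+\sigma\lambda$ and weight $\mu+\sigma\mu$. It has an antiholomorphic involution which permutes the vertices by $\sigma$ and is quaternionic at the fixed vertices. We denote its fixed locus by $\M_\R(\bl,\bmu)$, see Section \ref{sect_real}. It carries tautological complex vector bundles $V_i$.

\begin{theorem}\label{thm1}
Let $\scrG$ be of type $A_{2\ell-1}^{(2)}$, $D_{\ell+1}^{(2)}$ or $E_6^{(2)}$, or special but not absolutely special of type $A_{2\ell}^{(2)}$. There is an isomorphism of graded algebras
\[ \C[Z^{\bl}_{\bmu}]\simeq H^*(\M_\R(\bl,\bmu),\C). \]
It sends the coordinate $p_{i,n}$ defined in \eqref{eq_coord} to the $n$-th power sum of the Chern roots of $V_i$. In particular, $H^*(\M_\R(\bl,\bmu),\C)$ is generated by tautological Chern classes.
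\end{theorem}

The variety $\overline{\Gr}{}_\scrG^{\bl}$ is a degeneration of $\overline{\Gr}{}_G^{\lambda}$, by means of the global Schubert variety of \cite{Zh2}. This degeneration also has a topological meaning. The circle $S^1$ acts on $\M_\R(\bl,\bmu)$, and its fixed locus is a union of ordinary quiver varieties of highest weight $\lambda$. In Section \ref{sect_global} we prove the following result, where $m$ is the order of $\sigma$ ($m=4$ for $A_{2\ell}$, and $m=2$ otherwise).

\begin{theorem}\label{thm2}
Let $\mathcal Z$ be the $T^\sigma$-fixed point subscheme of the global Schubert variety over $\operatorname{Spec}\C[t]$. Identify $H^*_{S^1}(\mathrm{pt})$ with $\C[z]$, where $z=t^{m/2}$. Then there is an isomorphism of $\C[t]$-algebras
\[ \C[\mathcal Z]\simeq \prod_{\bmu} H^*_{S^1}(\M_\R(\bl,\bmu),\C)\otimes_{\C[z]}\C[t]. \]
\end{theorem}

As an application, Corollary \ref{cor_char} identifies the Betti numbers of $\M_\R(\bl,\bmu)$ with graded weight multiplicities of the level one twisted affine Demazure module. The middle Betti number is a weight multiplicity of an irreducible representation of $\fg^\sigma$. This is the counterpart, in types $B$, $C$ and $F_4$, of Nakajima's formula for weight multiplicities \cite{Na1}.

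Two cases are not covered. In type $D_4^{(3)}$ our construction would need a division algebra of degree three over $\C$. In the absolutely special case of $A_{2\ell}^{(2)}$ there is no level one line bundle, and the duality theorem of \cite{BH}, which we use, is not available.

Hikita's conjecture for quiver gauge theories has been studied further by Dumanski and Krylov \cite{DK}, and a proof for arbitrary quivers is given in the preprint \cite{OAI}. Varagnolo and Vasserot \cite{VV} treat a non-symmetric version. To our knowledge, these works do not consider twisted affine Grassmannians. Real loci of quiver varieties were studied as branes by Hoskins and Schaffhauser \cite{HS}. The use of several division algebras to reach non simply-laced diagrams goes back to Dlab and Ringel \cite{DR}, and Nandakumar and Tingley \cite{NT} used it to construct crystals.

The proof of Theorem \ref{thm1} compares two quotients of one polynomial ring. We show that the relations among tautological classes satisfy a recursion in $\bmu$. The same recursion is given by the twisted vertex operators, so that every topological relation holds on $Z^{\bl}_{\bmu}$. The recursion is a real version of the usual calculation on Hecke correspondences, cf.\ \cite{Na2,Ne}. In type $A_{2\ell}$ one of the correspondences that we need exists only after deforming the moment map. The proof ends with a dimension count. For this we show that the odd cohomology vanishes, by a mod $2$ version of the diagonal argument of Ellingsrud--Str{\o}mme \cite{ES} and Nakajima \cite{Na2}.

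\section{Main definitions}

Let $\fg=\fn^-\oplus\fh\oplus\fn$ be the Lie algebra of $G$. Let $I$ be the set of vertices of the Dynkin diagram, and write $i\sim j$ for adjacent vertices. We denote the simple roots, simple coroots and fundamental coweights by $\alpha_i,\check\alpha_i,\check\omega_i$. The invariant form $(\,,)$ is normalized so that coroots have square length $2$. Cohomology has complex coefficients unless stated otherwise.

\subsection{Twisted affine Schubert varieties}
We follow the conventions of \cite[\S2]{BH}. Let $\sigma$ be the standard automorphism inducing a nontrivial involution of $I$. Outside type $A_{2\ell}$ it is the diagram automorphism, of order $m=2$. In type $A_{2\ell}$ it has order $m=4$. There $\sigma(e_i)=\sqrt{-1}\,e_{\sigma i}$ for $i=\ell,\ell+1$, and $\sigma(e_i)=e_{\sigma i}$ for the other Chevalley generators. Let $\sigma$ act on $\mathcal K=\C((t))$ and $\mathcal O=\C[[t]]$ by $\sigma(t)=e^{-2\pi\sqrt{-1}/m}t$. We put
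\[ u=t^{m/2},\qquad\text{so that }\sigma(u)=-u. \]

The twisted affine Grassmannian is the ind-scheme $\Gr_\scrG=G(\mathcal K)^\sigma/G(\mathcal O)^\sigma$. The non-reduced ind-scheme $\Gr_\scrT$ is defined in the same way from $T$. For $\mu\in X_*(T)$, let $\bmu$ be its image in the coinvariants $X_*(T)_\sigma$, and put $N\bmu=\mu+\sigma\mu$. The map $N$ is injective, because $\sigma$ permutes a basis of $X_*(T)$. The norm $n^\mu\in T(\mathcal K)^\sigma$ of $t^\mu$ equals $u^{N\bmu}$ up to a constant element of $T$. It defines a point $e_{\bmu}$ of $\Gr_\scrG$.

We fix a dominant coweight $\lambda$. The Schubert variety $\overline{\Gr}{}^{\bl}_\scrG$ is the closure of $G(\mathcal O)^\sigma e_{\bl}$. By \cite[Theorem 4.2]{BH}, its $T^\sigma$-fixed point subscheme is its intersection with $\Gr_\scrT$. Let $Z^{\bl}_{\bmu}$ be the part supported at $e_{\bmu}$, which may be empty. In the untwisted case we define $Z^\lambda_\mu\subset(\overline{\Gr}{}^\lambda_G)^T$ in the same way.

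\subsection{Twisted affine Demazure modules}
Let $\mathscr L$ be the level one line bundle on $\Gr_\scrG$, and let $\mathscr H=H^0(\Gr_\scrG,\mathscr L)^\vee$. It is a module over the central extension of $\fg(\mathcal K)^\sigma$ with cocycle $m^{-1}\Res_{t=0}(dx,y)$, and the central element acts by $1$. The point $e_{\bmu}$ gives a vector $v_{\bmu}\in\mathscr H$, the translate by $n^\mu$ of a vector $v_0$ which is killed by $\fg[t]^\sigma$. The Demazure module is $D=U(\fg[t]^\sigma)v_{\bl}$. Since $\lambda$ is dominant, $v_{\bl}$ is killed by $\fn^-[t]^\sigma$ and $(t\fh[t])^\sigma$. Hence
\begin{equation}\label{eq_gen}
D=U(\fn[t]^\sigma)v_{\bl}.
\end{equation}
Let $F_{\bmu}$ be the $\fh^\sigma$-weight space of $\mathscr H$ containing $v_{\bmu}$, and put $D_{\bmu}=D\cap F_{\bmu}$. The weight is $-(\mu,\cdot)$. We will use the following results, see \cite[Theorems 4.4, 4.5, 4.9, 5.1 and Lemmas 4.7, 4.8]{BH}.

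\begin{theorem}[Zhu, Besson--Hong]\label{thm_BH}
\mbox{}
\begin{enumerate}
\item $F_{\bmu}$ is the irreducible Fock module, with vacuum $v_{\bmu}$, of the Heisenberg algebra attached to $\fh(\mathcal K)^\sigma$.
\item Restriction of sections gives $D_{\bmu}=H^0(Z^{\bl}_{\bmu},\mathscr L)^\vee$. The same holds for $Z^\lambda_\mu$ and the untwisted level one Demazure module.
\item The $T^\sigma$-fixed point subscheme $\mathcal Z$ of the global Schubert variety is finite and flat over $\operatorname{Spec}\C[t]$. Its fiber at $0$ is $\bigsqcup Z^{\bl}_{\bmu}$, and its other fibers are $\bigsqcup Z^\lambda_\mu$.
\end{enumerate}
\end{theorem}

In this family the point $t^\mu$ specializes to $e_{\bmu}$. Therefore
\begin{equation}\label{eq_length}
\dim\C[Z^{\bl}_{\bmu}]=\sum_{\nu:\ \bar\nu=\bmu}\dim\C[Z^\lambda_\nu].
\end{equation}

For $h\in\fh$ and $n\ge1$, put $h(n)=(h+(-1)^n\sigma h)u^n$, and put $p_{i,n}=\check\omega_i(n)$. Then
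\[ \Lambda:=U((t\fh[t])^\sigma)=\C[\,p_{i,n}\mid i\in I,\ n\ge 1\,]/(p_{\sigma i,n}-(-1)^np_{i,n}). \]
We give $p_{i,n}$ degree $2n$. Let $\gamma$ be a point of the loop group $T(\mathcal K)^\sigma$ with values in a $\C$-algebra. By the formula for the adjoint action on the central extension \cite[\S3.1]{BH}, an element $x\in\fh[t]^\sigma$ acts on $\gamma v_0$ by $-m^{-1}\Res_{t=0}(\gamma^{-1}d\gamma,x)$. So $p_{i,n}$ acts on $\mathscr L^\vee|_{\Gr_\scrT}$ as multiplication by the function
\begin{equation}\label{eq_coord}
p_{i,n}(\gamma)=-\Res_{u=0}\,u^n(\check\omega_i,\gamma^{-1}d\gamma).
\end{equation}
Each component of $\Gr_\scrT$ is a translate of the formal group of $(u^{-1}\fh[u^{-1}])^\sigma$, and the functions \eqref{eq_coord} are linear coordinates on it. Thus $\Lambda\to\C[Z^{\bl}_{\bmu}]$ is surjective. The ring $\C[Z^{\bl}_{\bmu}]$ acts faithfully on the sections of a line bundle, so Theorem \ref{thm_BH}(2) gives
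\begin{equation}\label{eq_ann}
\C[Z^{\bl}_{\bmu}]=\Lambda/\Ann_\Lambda(D_{\bmu}).
\end{equation}

\subsection{Real quiver varieties}\label{sect_real}
Let $V,W$ be $I$-graded complex vector spaces, with dimension vectors $\bv,\bw$. Put $\delta_i=1$ if $i\sim\sigma i$, and $\delta_i=0$ otherwise. Thus $\delta\neq0$ only in type $A_{2\ell}$. A \emph{framed module with parameter $\zeta\in\C$} consists of maps $B_{ji}:V_i\to V_j$ for $i\sim j$, $a_i:W_i\to V_i$ and $b_i:V_i\to W_i$, such that
\begin{equation}\label{eq_moment}
\sum_{j\sim i}B_{ij}B_{ji}+a_ib_i=\zeta\delta_i\qquad(i\in I).
\end{equation}
It is \emph{stable} if $a(W)$ generates $V$ under $B$. An \emph{unframed module} is a solution with $a=b=0$. As the diagram is bipartite, \eqref{eq_moment} becomes the usual moment map equation after changing the signs of some $b_i$ and some parameters.

Let $\M^\zeta(\bv,\bw)$ be the moduli space of stable framed modules, and put $\M=\M^0$. We recall from \cite{Na1} that these are the fibers of a smooth morphism $\zeta:\widetilde\M(\bv,\bw)\to\C$, and that $\widetilde\M$ is projective over the corresponding affine quotient.

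Now let $\lambda-\mu$ be a sum of simple coroots. Define $\bv$ and $\bw$ by
\[ w_i=\langle N\bl,\alpha_i\rangle,\qquad \sum_iv_i\check\alpha_i=N\bl-N\bmu. \]
Call a map $J$ of $I$-graded spaces \emph{$\sigma$-antilinear} if it is antilinear and sends degree $i$ to degree $\sigma i$. For a graded space $U$, let $U\oplus JU$ be the sum of $U$ and its $\sigma$-twisted conjugate. It carries a $\sigma$-antilinear map $J$ which exchanges the summands and satisfies $J^2=-1$. We take
\[ W=W'\oplus JW',\qquad \dim W'_i=\langle\lambda,\alpha_i\rangle. \]
Replacing a framed module by its $\sigma$-twisted conjugate, and identifying the framing with $W$ through $J$, defines a real structure on the variety $\widetilde\M(\bv,\bw)$. It is an involution because $-1\in GL(W)$ acts trivially on the moduli space.

\begin{definition}
For $\zeta\in\R$, let $\M_\R^\zeta(\bl,\bmu)$ be the set of real points of $\M^\zeta(\bv,\bw)$. We put $\M_\R=\M^0_\R$.
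\end{definition}

Concretely, a stable module is a real point if and only if $V$ has a $\sigma$-antilinear map $J$ commuting with $B$, $a$ and $b$. By stability $J$ is unique and $J^2=-1$. If $\M_\R(\bl,\bmu)$ is not empty, it is a manifold of dimension $(N\bl,N\bl)-(N\bmu,N\bmu)$. The tautological bundle $V_{\sigma i}$ is conjugate to $V_i$. So there is a homomorphism of graded algebras
\[ \kappa:\Lambda\to H^*(\M^\zeta_\R(\bl,\bmu)) \]
which sends $p_{i,n}$ to the $n$-th power sum of the Chern roots of $V_i$.

\begin{example}
Let $\lambda=n\check\omega_i$ and $\mu=\lambda-k\check\alpha_i$. If $\sigma i=i$, then $\M_\R(\bl,\bmu)$ is the cotangent bundle of the Grassmannian of quaternionic $k$-planes in $\mathbb H^n$. If $\sigma i$ is neither equal nor adjacent to $i$, it is the cotangent bundle of the Grassmannian of $k$-planes in $\C^n$.
\end{example}

We will use one complex twice. Let $V$ be a stable framed module and let $S$ be an unframed module with the same parameter. Put
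\begin{equation}\label{eq_complex}
C^0=\bigoplus_i\Hom(V_i,S_i)\xrightarrow{d^0}C^1=\bigoplus_{i\sim j}\Hom(V_j,S_i)\oplus\bigoplus_i\Hom(W_i,S_i)\xrightarrow{d^1}C^2=C^0,
\end{equation}
where the sum over $i\sim j$ runs over ordered pairs, and
\[ d^0\phi=(B^S\phi-\phi B,\,-\phi a),\qquad d^1(c,c')_i=\sum_{j\sim i}(B^S_{ij}c_{ji}+c_{ij}B_{ji})+c'_ib_i. \]
We have $d^1d^0=0$ by \eqref{eq_moment}, and $d^0$ is injective by stability. A cocycle $(c,c')$ makes $S\oplus V$ a framed module, with maps
\begin{equation}\label{eq_ext}
\begin{pmatrix}B^S&c\\0&B\end{pmatrix},\qquad\begin{pmatrix}c'\\a\end{pmatrix},\qquad\begin{pmatrix}0&b\end{pmatrix}.
\end{equation}

\section{Cohomology of real quiver varieties}

\subsection{Vanishing of odd cohomology}
Let $\mathbb G_m$ act on $\widetilde\M=\widetilde\M(\bv,\bw)$ by $(B,a,b,\zeta)\mapsto(sB,a,s^2b,s^2\zeta)$. This action is defined over $\R$. It contracts the affine quotient to a point. Hence every point has a limit as $s\to0$, and the fixed locus is smooth and projective.

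At a fixed point, $V=\bigoplus_k V^k$ is graded, $W$ has degree $0$, and $a,B,b$ have degrees $0,1,2$. By stability $V^k$ is spanned by the paths of length $k$ applied to $a(W)$. In particular $V^k=0$ for $k<0$, and $b=0$. At a real fixed point, $J$ preserves each $V^k$. We divide the fixed locus into parts $X$ according to the graded dimension vector.

\begin{lemma}\label{lem_fixed}
The groups $H^k(X_\R,\F_2)$ vanish for odd $k$.
\end{lemma}
\begin{proof}
For $(V,V')\in X\times X$, take $S=V'$ in \eqref{eq_complex}. Consider the subcomplex in which $\phi$ and $c'$ have degree $0$, $c$ has degree $1$, and the last term has degree $2$. We recall Nakajima's description of the diagonal \cite[\S7]{Na2}. The first map of this subcomplex is injective and the second is surjective, so its middle cohomology is a vector bundle on $X\times X$. The cocycle $(0,a')$ gives a section which vanishes transversally, exactly along the diagonal.

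All of this is compatible with the real structure. So we get a real vector bundle $\mathcal N$ on the closed manifold $X_\R\times X_\R$, whose top Stiefel--Whitney class is the class of the diagonal. In real $K$-theory, $\mathcal N$ is the alternating sum of the $J$-invariant parts of the three terms. A pair of summands exchanged by $\sigma$ contributes $\Hom_\C(E,E')$, and a summand preserved by $\sigma$ contributes $\Hom_{\mathbb H}(E,E')$. Here $E$ and $E'$ are complex, respectively quaternionic, bundles coming from the two factors.

The mod $2$ cohomology of $BU(k)$ and $BSp(k)$ lies in even degrees. Hence the class of the diagonal has the form $\sum x_r\otimes y_r$, with all $x_r$ of even degree. The diagonal acts as the identity correspondence, so the $x_r$ span $H^*(X_\R,\F_2)$.
\end{proof}

\begin{proposition}\label{prop_even}
Let $\zeta\in\R$.
\begin{enumerate}
\item The odd cohomology of $\M^\zeta_\R(\bl,\bmu)$ vanishes, and its total dimension is $\sum_X\chi(X_\R)$.
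\item The restriction $H^*(\widetilde\M_\R)\to H^*(\M^\zeta_\R(\bl,\bmu))$ is an isomorphism. In particular, the ideal $I_{\bmu}:=\ker\kappa$ does not depend on $\zeta$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $A_X\subset\widetilde\M$ be the attracting set of $X$. By the Bia{\l}ynicki-Birula theorem over $\R$, it is locally a product of $X$ and an affine space with homogeneous coordinates of positive weights. The function $\zeta$ is homogeneous of positive weight and has nonzero differential along $X$, so it can be taken as one of these coordinates. Thus $A_X$ is transversal to $\M^\zeta$. Moreover, the real loci of $A_X$ and of $A_X\cap\M^\zeta$ are both fiber bundles over $X_\R$ with contractible fibers.

Suppose that $X_\R$ is not empty. We claim that the codimension of $A_X$ is even. It is the dimension of the negative weight part of the tangent space of $\M$ at a point of $X_\R$. This is an alternating sum of numbers of the forms
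\[ \sum_i\dim U_i\dim U'_i\qquad\text{and}\qquad\sum_{i\sim j}\dim U_i\dim U'_j, \]
where $U,U'$ are among $W$ and the $V^k$. In each sum, terms exchanged by $\sigma$ are equal. Terms fixed by $\sigma$ involve only quaternionic spaces. So each sum is even, as claimed.

Order the sets $A_X$ by the weight of the ample bundle $\bigotimes\det V_i$ on $X$. This gives filtrations of $\widetilde\M_\R$ and $\M^\zeta_\R$ by open subsets. The successive differences are closed submanifolds whose components have even codimension. The Gysin sequences with $\F_2$-coefficients and Lemma \ref{lem_fixed} give (1) over $\F_2$. The five lemma gives (2) over $\F_2$. These spaces are semialgebraic, so their integral cohomology is finitely generated. Both statements over $\C$ now follow from the universal coefficient theorem.
\end{proof}

\subsection{The circle action}
Let $s\in S^1$ act on $W$ by $s$ on $W'$ and by $s^{-1}$ on $JW'$. This commutes with $J$, so $S^1$ acts on $\M_\R(\bl,\bmu)$. For $\nu\le\lambda$, let $\M(\lambda,\nu)$ be the complex quiver variety with framing $W'$ and dimension vector $\lambda-\nu$.

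An $S^1$-fixed stable module is the direct sum of a stable module $V'$ framed by $W'$ and a stable module $V''$ framed by $JW'$. It is a real point exactly when $V''$ is the $\sigma$-twisted conjugate of $V'$. Since $N$ is injective, we obtain
\begin{equation}\label{eq_circle}
\M_\R(\bl,\bmu)^{S^1}=\bigsqcup_{\nu:\ \bar\nu=\bmu}\M(\lambda,\nu).
\end{equation}

\begin{proposition}\label{prop_dim}
We have $\dim H^*(\M_\R(\bl,\bmu))=\dim\C[Z^{\bl}_{\bmu}]$.
\end{proposition}
\begin{proof}
The circle preserves each $X_\R$, and $\chi(X_\R)=\chi(X_\R^{S^1})$. The union of the sets $X_\R^{S^1}$ is the $\mathbb G_m$-fixed locus of the right hand side of \eqref{eq_circle}. By Proposition \ref{prop_even}, the dimension in question is therefore $\sum_\nu\chi(\M(\lambda,\nu))$.

The homology of $\bigsqcup_\nu\M(\lambda,\nu)$ is even \cite{Na2}. It is the local Weyl module of highest weight $\lambda$, with the summand for $\nu$ as weight space \cite{KN}. In simply-laced types this is a level one Demazure module \cite{FL}. Hence Theorem \ref{thm_BH}(2) gives
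\begin{equation}\label{eq_untw_dim}
\chi(\M(\lambda,\nu))=\dim H^*(\M(\lambda,\nu))=\dim\C[Z^\lambda_\nu].
\end{equation}
We conclude by \eqref{eq_length}.
\end{proof}

\subsection{A recursion for tautological relations}
Let $\Sigma$ be the set of simple roots, together with $\alpha_\ell+\alpha_{\ell+1}$ in type $A_{2\ell}$. For $\alpha\in\Sigma$, let $\bar\alpha\in X_*(T)_\sigma$ be the class of the coroot $\check\alpha$. We attach to $\alpha$ a simple unframed module $S^\alpha$ of dimension vector $\alpha$. If $\alpha$ is a simple root, $S^\alpha$ is one-dimensional, with parameter $\zeta=0$. If $\alpha=\alpha_\ell+\alpha_{\ell+1}$, it has $\C$ at the vertices $\ell$ and $\ell+1$, both maps are the identity, and $\zeta=1$.

\begin{lemma}\label{lem_simple}
The module $S^\alpha\oplus JS^\alpha$ has no nonzero proper $J$-stable submodule.
\end{lemma}
\begin{proof}
Such a submodule would be isomorphic to one of the two simple summands, and its dimension vector would be $\sigma$-invariant. So we may assume $\sigma\alpha=\alpha$. Then the summands are isomorphic, and complex conjugation gives a $\sigma$-antilinear automorphism $J_0$ of $S^\alpha$ with $J_0^2=1$. By Schur's lemma, $J$ acts on the submodule as $cJ_0$ for some $c\in\C$. This gives $J^2=|c|^2$, which contradicts $J^2=-1$.
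\end{proof}

Define an algebra homomorphism $\Lambda\to\Lambda[z]$, $P\mapsto P^\alpha(z)$, by
\[ p_{i,n}\mapsto p_{i,n}+\langle\check\omega_i,\alpha\rangle z^n+\langle\check\omega_{\sigma i},\alpha\rangle(-z)^n. \]
We also put
\[ \Psi_{\alpha,\bmu}(z)=z^{-\langle N\bmu,\alpha\rangle}\exp\Big(-\sum_{n\ge1}\frac{\check\alpha(n)}{n}z^{-n}\Big)\in\Lambda((z^{-1})). \]

\begin{proposition}\label{prop_rec}
Let $\alpha\in\Sigma$ and $P\in I_{\bmu-\bar\alpha}$. Then the coefficients of all negative powers of $z$ in $\Psi_{\alpha,\bmu}(z)P^\alpha(z)$ belong to $I_{\bmu}$.
\end{proposition}
\begin{proof}
By Proposition \ref{prop_even}(2) we may work with the parameter $\zeta$ of $S^\alpha$. Put $M=\M^\zeta_\R(\bl,\bmu)$. Consider \eqref{eq_complex} for $S=S^\alpha$ as a complex of complex vector bundles on $M$, and put $K=C^1/C^0$.

For a complex bundle $E$ on $M$ with Chern roots $x_r$, write $e_E(z)=\prod_r(z+x_r)$. Then
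\[ e_{V_i^\vee}(z)=z^{v_i}\exp\Big(-\sum_{n\geq 1}\kappa(p_{i,n})z^{-n}/n\Big). \]
Since $\check\alpha=\sum_j\langle\check\alpha,\alpha_j\rangle\check\omega_j$ and $N\bmu=N\bl-\sum v_j\check\alpha_j$, it follows that
\begin{equation}\label{eq_ratio}
\frac{e_{C^2}(z)}{e_K(z)}=\frac{e_{C^0}(z)\,e_{C^2}(z)}{e_{C^1}(z)}=\kappa(\Psi_{\alpha,\bmu}(z)).
\end{equation}
So it suffices to show that $e_K(z)$ divides $e_{C^2}(z)\kappa(P^\alpha(z))$ in $H^*(M)[z]$. This is clear if $K=0$.

Otherwise let $\mathbb P(K)$ be the bundle of complex lines in $K$, and put $z=c_1(\mathscr O(1))$. Its cohomology ring is $H^*(M)[z]/(e_K(z))$. The map $d^1$ defines a section of $C^2\otimes\mathscr O(1)$. Let $Y$ be its zero set.

Choose a continuous splitting $K\to C^1$. Over $Y$, the tautological line then gives a cocycle $\xi=(c,c')$ with values in $S'=S^\alpha\otimes\mathscr O(1)$, which is nowhere a coboundary. The pair $(\xi,J\xi J^{-1})$ is a cocycle with values in $S'\oplus JS'$, and it commutes with $J$. By \eqref{eq_ext} we get a family of framed modules
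\[ \widetilde V=S'\oplus JS'\oplus V \]
whose structure maps commute with $J$.

These modules are stable. Indeed, the submodule generated by the framing is $J$-stable and surjects onto $V$. By Lemma \ref{lem_simple}, it is either $\widetilde V$ or the graph of a map $V\to S'\oplus JS'$. In the second case, the $S'$-component of this map would show that $\xi$ is a coboundary.

We obtain a continuous map $Y\to\M^\zeta_\R(\bl,\bmu-\bar\alpha)$. The Chern roots of $S'$ are equal to $z$, and those of $JS'$ are equal to $-z$. So the pull-back of $\kappa(P)=0$ is the restriction of $\kappa(P^\alpha(z))$ to $Y$. Working with sheaf cohomology, we see that $\kappa(P^\alpha(z))$ vanishes on an open neighborhood of the closed set $Y$. The Euler class $e_{C^2}(z)$ vanishes on $\mathbb P(K)\setminus Y$. These two open sets cover $\mathbb P(K)$, so the product of the two classes is zero. This is the required divisibility.
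\end{proof}

\section{The Hikita isomorphism for twisted affine Schubert varieties}

\subsection{Twisted vertex operators}
Let $\alpha\in\Sigma$, and choose a root vector $e_\alpha$. Put $r_\alpha=1$ if $\alpha=\alpha_i$ with $\delta_i=1$, and $r_\alpha=0$ otherwise. Put $d_\alpha=2$ if $\sigma\alpha=\alpha$, and $d_\alpha=1$ otherwise. Define
\[ X_{\alpha,k}=\sum_{j=0}^{m-1}\sigma^j(e_\alpha t^{r_\alpha}u^k),\qquad X_\alpha(z)=\sum_{k\in\mathbb Z}X_{\alpha,k}z^{-k}. \]
The element $X_{\alpha,k}$ is nonzero exactly when $d_\alpha$ divides $k$. It maps $F_{\bmu}$ to $F_{\bmu-\bar\alpha}$. For every $\sigma$-invariant element $hu^n$ with $h\in\fh$ and $n\in\mathbb Z$, we have
\begin{equation}\label{eq_comm}
[hu^n,X_\alpha(z)]=\alpha(h)z^nX_\alpha(z).
\end{equation}
In particular, $PX_\alpha(z)=X_\alpha(z)P^\alpha(z)$ for $P\in\Lambda$.

\begin{lemma}\label{lem_generate}
The elements $X_{\alpha,k}$ with $\alpha\in\Sigma$ and $k\ge0$ generate $\fn[t]^\sigma$.
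\end{lemma}
\begin{proof}
The algebra $\fn[t]^\sigma$ is a sum of real root spaces of the twisted affine Lie algebra, cf.\ \cite[\S8.3]{Ka}. Each positive short root of $\fg^\sigma$ occurs with $u^k$ for all $k\ge0$. Each positive long root occurs with $u^k$ for even $k\ge0$. In type $A_{2\ell}$, where $\fg^\sigma=\mathfrak{sp}_{2\ell}$, the halves $\epsilon_1,\dots,\epsilon_\ell$ of the positive long roots also occur, with $tu^k$ for $k\ge0$. Our elements span the root spaces lying over the simple roots of $\fg^\sigma$, and over $\epsilon_\ell$ in type $A_{2\ell}$.

If two real roots add up to a real root, the bracket of their root spaces is nonzero. A non-simple positive root $\beta$ of $\fg^\sigma$ is a sum of two positive roots, and one of them is short if $\beta$ is short. So we can place all of $u^k$ on a suitable summand and use induction on the height. Finally, $\epsilon_j=(\epsilon_j-\epsilon_\ell)+\epsilon_\ell$, and we take the first summand in degree zero.
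\end{proof}

We grade $\mathscr H$ by loop rotation, so that $u$ has degree $1$ and $v_{\bl}$ has degree $0$. Let $\varepsilon:F_{\bmu}\to\C$ be the homogeneous linear form with $\varepsilon(v_{\bmu})=1$. By Theorem \ref{thm_BH}(1),
\begin{equation}\label{eq_nondeg}
\text{if }x\in F_{\bmu}\text{ and }\varepsilon(\Lambda x)=0,\text{ then }x=0.
\end{equation}
The next lemma is a form of the twisted vertex operator construction of Lepowsky \cite{Le}. We include the proof, since the power of $z$ matters.

\begin{lemma}\label{lem_vertex}
Put $k_0=\langle N\bmu,\alpha\rangle-d_\alpha$. Then $X_{\alpha,k_0}v_{\bmu}=c\,v_{\bmu-\bar\alpha}$ for some $c\ne0$, and
\[ \varepsilon(X_\alpha(z)y)=c\,z^{d_\alpha}\,\varepsilon(\Psi_{\alpha,\bmu}(z)y)\qquad\text{for all }y\in F_{\bmu}. \]
\end{lemma}
\begin{proof}
The vector $X_{\alpha,-d_\alpha}v_0$ is nonzero. Indeed, the opposite root vector kills $v_0$, and its bracket with $X_{\alpha,-d_\alpha}$ acts on $v_0$ by a nonzero central term. By \eqref{eq_comm}, $X_{\alpha,-d_\alpha}v_0$ is killed by all $p_{i,n}$. So it is a multiple of the vacuum $v_{-\bar\alpha}$. Translation by $n^\mu$ sends vacuum vectors to vacuum vectors, and it conjugates $X_{\alpha,k}$ to a nonzero multiple of $X_{\alpha,k+\langle N\bmu,\alpha\rangle}$. This proves the first assertion. By homogeneity, it also proves the formula for $y=v_{\bmu}$.

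Let $hu^{-n}$ be $\sigma$-invariant, with $n\geq 1$. Then $\varepsilon\circ hu^{-n}=0$. So by \eqref{eq_comm}, replacing $y$ by $hu^{-n}y$ multiplies the left hand side by $-\alpha(h)z^{-n}$. Since $\sigma h=(-1)^nh$, we have
\[ [\check\alpha(n),hu^{-n}]=\tfrac n2(\check\alpha+(-1)^n\sigma\check\alpha,h)=n\,\alpha(h). \]
Hence the right hand side is multiplied by the same factor. The operators $hu^{-n}$ generate $F_{\bmu}$ from $v_{\bmu}$, and the lemma follows.
\end{proof}

\subsection{Proof of Theorem \ref{thm1}}
We first show that
\begin{equation}\label{eq_incl}
I_{\bmu}\subset\Ann_\Lambda(D_{\bmu}),
\end{equation}
by induction on $\sum v_i$. If $\bmu=\bl$, then $\M_\R(\bl,\bmu)$ is a point. The ideal $I_{\bl}$ is generated by the $p_{i,n}$, and it kills $D_{\bl}=\C v_{\bl}$.

Now let $\bmu\ne\bl$ and $P\in I_{\bmu}$. By \eqref{eq_gen} and Lemma \ref{lem_generate}, the space $D_{\bmu}$ is spanned by vectors $X_{\alpha,k}y$, where $\alpha\in\Sigma$, $k\ge0$ and $0\neq y\in D_{\bmu+\bar\alpha}$. By \eqref{eq_gen} again, the dimension vector attached to $\bmu+\bar\alpha$ is non-negative. Lemma \ref{lem_vertex} gives
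\[ \varepsilon(PX_\alpha(z)y)=\varepsilon(X_\alpha(z)P^\alpha(z)y)=c\,z^{d_\alpha}\,\varepsilon\big(\Psi_{\alpha,\bmu+\bar\alpha}(z)P^\alpha(z)y\big). \]
Therefore $\varepsilon(PX_{\alpha,k}y)=c\,\varepsilon(Qy)$, where $Q$ is the coefficient of $z^{-k-d_\alpha}$ in $\Psi_{\alpha,\bmu+\bar\alpha}(z)P^\alpha(z)$. This exponent is negative. So $Q\in I_{\bmu+\bar\alpha}$ by Proposition \ref{prop_rec}, and $Qy=0$ by induction. Thus $\varepsilon(I_{\bmu}D_{\bmu})=0$. As $I_{\bmu}$ is an ideal, \eqref{eq_nondeg} gives \eqref{eq_incl}.

By \eqref{eq_ann} and \eqref{eq_incl}, we have homomorphisms of graded algebras
\[ \C[Z^{\bl}_{\bmu}]\twoheadleftarrow\Lambda/I_{\bmu}\hookrightarrow H^*(\M_\R(\bl,\bmu)). \]
The two ends have the same finite dimension, by Proposition \ref{prop_dim}. Hence both maps are isomorphisms. \qed

\begin{remark}\label{rmk_untw}
We will need the known untwisted isomorphism $\C[Z^\lambda_\nu]\simeq H^*(\M(\lambda,\nu))$, cf.\ \cite{KTWWY,DK}, with the following normalization. In a local coordinate $y$, the function $-\Res y^n(\check\omega_i,\gamma^{-1}d\gamma)$ corresponds to the $n$-th power sum of the Chern roots of $V_i$, for $n\ge1$. The argument above gives exactly this. One omits $J$ and $\sigma$, takes $h(n)=hy^n$ and $d_\alpha=1$, replaces $N\bmu$ by $\nu$, and uses \eqref{eq_untw_dim} in place of Proposition \ref{prop_dim}.
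\end{remark}

\subsection{Application: characters of twisted affine Demazure modules}
Let $D_{\bmu}[j]$ be the part of $D_{\bmu}$ of degree $j$. The degree zero part of $D$ is $U(\fg^\sigma)v_{\bl}$. This is the irreducible $\fg^\sigma$-module of lowest weight $-(\lambda,\cdot)$, which we denote by $V(\bl)$. Every irreducible finite-dimensional $\fg^\sigma$-module arises in this way.

\begin{corollary}\label{cor_char}
Put $n=(N\bl,N\bl)-(N\bmu,N\bmu)$, the dimension of $\M_\R(\bl,\bmu)$. Then
\[ H_k(\M_\R(\bl,\bmu))\simeq D_{\bmu}\big[\tfrac n4-\tfrac k2\big]\qquad\text{for all }k. \]
In particular, the middle homology $H_{n/2}(\M_\R(\bl,\bmu))$ is isomorphic to the weight space $V(\bl)\cap F_{\bmu}$.
\end{corollary}
\begin{proof}
By Theorem \ref{thm1} and \eqref{eq_nondeg}, the formula $(P,x)\mapsto\varepsilon(Px)$ gives a perfect pairing between $H^*(\M_\R(\bl,\bmu))$ and $D_{\bmu}$. It pairs $H^k$ with $D_{\bmu}[\deg v_{\bmu}-k/2]$. It remains to check that $\deg v_{\bmu}=n/4$. This holds for $\bmu=\bl$. Replace $\bmu$ by $\bmu-\bar\alpha$ for a simple root $\alpha$. By Lemma \ref{lem_vertex}, the degree increases by $\langle N\bmu,\alpha\rangle-d_\alpha+r_\alpha/2$. The number $n/4$ increases by $\langle N\bmu,\alpha\rangle-(N\bar\alpha,N\bar\alpha)/4$. These agree, because $(N\bar\alpha,N\bar\alpha)$ is $8$, $4$ or $2$ according as $\sigma\alpha$ is equal, orthogonal or adjacent to $\alpha$.
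\end{proof}

\section{Global Schubert varieties and equivariant cohomology}\label{sect_global}

In this section we prove Theorem \ref{thm2}. For each $\bmu$, we will identify both sides with the same subalgebra of
\[ R_{\bmu}=\prod_{\nu:\ \bar\nu=\bmu}H^*(\M(\lambda,\nu))[t^{\pm1}]. \]
Here $t$ is the coordinate on the base and $z=t^{m/2}$. We keep the letter $u$ for the loop variable. Let $V'_i$ be the tautological bundles of $\M(\lambda,\nu)$, and put
\[ q_{i,n}=\sum_{x}(z+x)^n+\sum_{x'}(-z-x')^n\in R_{\bmu}, \]
where $x$ and $x'$ run over the Chern roots of $V'_i$ and $V'_{\sigma i}$ respectively. Let $R'_{\bmu}$ be the $\C[t]$-subalgebra generated by the $q_{i,n}$.

\begin{proof}[Proof of Theorem \ref{thm2}]
We start with the topological side. The odd cohomology of $\M_\R(\bl,\bmu)$ vanishes. So its equivariant cohomology is free over $\C[z]$ and specializes to ordinary cohomology at $z=0$. By Theorem \ref{thm1} and the graded Nakayama lemma, it is generated by the equivariant power sums of the $V_i$. By the localization theorem, it embeds into the equivariant cohomology of the fixed locus \eqref{eq_circle}. There we have $V_i=V'_i\oplus JV'_{\sigma i}$, with weights $z$ and $-z$. So the power sums restrict to the $q_{i,n}$, and
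\[ H^*_{S^1}(\M_\R(\bl,\bmu))\otimes_{\C[z]}\C[t]\simeq R'_{\bmu}. \]

We turn to $\mathcal Z$. Over $t\ne0$ it lies in the global affine Grassmannian of the torus, which is closed in that of the group. By flatness the same holds over the whole base. A point of the torus Grassmannian is represented by a $\sigma$-invariant $T$-valued loop $\gamma$ around the divisor $u^2=z^2$. Thus we have regular functions on $\mathcal Z$ given by
\[ \tilde p_{i,n}=-\Res_{u^2=z^2}\,u^n(\check\omega_i,\gamma^{-1}d\gamma). \]
At $t=0$ they specialize to the functions \eqref{eq_coord}.

Rotation of the curve makes $\C[\mathcal Z]$ a graded algebra, which is finite and free over $\C[t]$. The special fiber is non-negatively graded and $t$ has positive degree. Hence the idempotents of the special fiber lift, and $\mathcal Z=\bigsqcup\mathcal Z_{\bmu}$. By the graded Nakayama lemma, the $\tilde p_{i,n}$ generate $\C[\mathcal Z_{\bmu}]$ over $\C[t]$.

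Over $t\ne0$ we use the local coordinate $y=u-z$. By flatness and Remark \ref{rmk_untw}, we get an embedding $\C[\mathcal Z_{\bmu}]\subset R_{\bmu}$. Let us compute $\tilde p_{i,n}$ on the component $\nu$. Expand $u^n=(z+y)^n$, and note that
\[ -\Res_{y=0}(\check\omega_i,\gamma^{-1}d\gamma)=-(\check\omega_i,\nu)=\operatorname{rank}V'_i-(\check\omega_i,\lambda). \]
So the point $u=z$ contributes $\sum_x(z+x)^n-(\check\omega_i,\lambda)z^n$. Since $\gamma$ is $\sigma$-invariant, the point $u=-z$ contributes $(-1)^n$ times the same expression for $\sigma i$. Therefore
\[ \tilde p_{i,n}=q_{i,n}-(\check\omega_i,\lambda)z^n-(\check\omega_{\sigma i},\lambda)(-z)^n. \]
It follows that $\C[\mathcal Z_{\bmu}]=R'_{\bmu}$, which proves the theorem.
\end{proof}

\begin{thebibliography}{KTWWY}

\bibitem[BH]{BH} M. Besson and J. Hong, \emph{Smooth locus of twisted affine Schubert varieties and twisted affine Demazure modules}, with an appendix by T. Scrimshaw, arXiv:2010.11357.

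\bibitem[DK]{DK} I. Dumanski and V. Krylov, \emph{K-theoretic Hikita conjecture for quiver gauge theories}, arXiv:2509.06226.

\bibitem[DR]{DR} V. Dlab and C. M. Ringel, \emph{The preprojective algebra of a modulated graph}, in: Representation Theory II, Lecture Notes in Math. 832, Springer, 1980.

\bibitem[ES]{ES} G. Ellingsrud and S. A. Str{\o}mme, \emph{Towards the Chow ring of the Hilbert scheme of $\mathbb P^2$}, J. Reine Angew. Math. 441 (1993).

\bibitem[FL]{FL} G. Fourier and P. Littelmann, \emph{Weyl modules, Demazure modules, KR-modules, crystals, fusion products and limit constructions}, Adv. Math. 211 (2007).

\bibitem[Hi]{Hi} T. Hikita, \emph{An algebro-geometric realization of the cohomology ring of Hilbert scheme of points in the affine plane}, Int. Math. Res. Not. (2017).

\bibitem[HS]{HS} V. Hoskins and F. Schaffhauser, \emph{Group actions on quiver varieties and applications}, Internat. J. Math. 30 (2019).

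\bibitem[Ka]{Ka} V. Kac, \emph{Infinite dimensional Lie algebras}, third edition, Cambridge University Press, 1990.

\bibitem[KN]{KN} R. Kodera and K. Naoi, \emph{Loewy series of Weyl modules and the Poincar\'e polynomials of quiver varieties}, Publ. Res. Inst. Math. Sci. 48 (2012).

\bibitem[KTWWY]{KTWWY} J. Kamnitzer, P. Tingley, B. Webster, A. Weekes and O. Yacobi, \emph{Highest weights for truncated shifted Yangians and product monomial crystals}, J. Comb. Algebra 3 (2019).

\bibitem[Le]{Le} J. Lepowsky, \emph{Calculus of twisted vertex operators}, Proc. Nat. Acad. Sci. U.S.A. 82 (1985).

\bibitem[Na1]{Na1} H. Nakajima, \emph{Quiver varieties and Kac--Moody algebras}, Duke Math. J. 91 (1998).

\bibitem[Na2]{Na2} H. Nakajima, \emph{Quiver varieties and finite dimensional representations of quantum affine algebras}, J. Amer. Math. Soc. 14 (2001).

\bibitem[Ne]{Ne} A. Negu\c{t}, \emph{Quantum algebras and cyclic quiver varieties}, Ph.D. thesis, Columbia University, 2015.

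\bibitem[NT]{NT} V. Nandakumar and P. Tingley, \emph{Quiver varieties and crystals in symmetrizable type via modulated graphs}, Math. Res. Lett. 25 (2018).

\bibitem[OAI]{OAI} OpenAI, \emph{The equivariant cohomological Hikita conjecture for arbitrary quivers}, preprint, 2026, github.com/openai/math.

\bibitem[VV]{VV} M. Varagnolo and E. Vasserot, \emph{The non symmetric Hikita conjecture}, arXiv:2611.27331.

\bibitem[Zh1]{Zh1} X. Zhu, \emph{Affine Demazure modules and $T$-fixed point subschemes in the affine Grassmannian}, Adv. Math. 221 (2009).

\bibitem[Zh2]{Zh2} X. Zhu, \emph{On the coherence conjecture of Pappas and Rapoport}, Ann. of Math. 180 (2014).

\end{thebibliography}
\end{document}
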